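\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath,amsthm}
\usepackage{mathrsfs}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\Xp}{{\mathfrak{X}^p}}
\newcommand{\rd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\bf\Large Compactness and stability for planar vortex-pairs\\
by a single reflection}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\sc Abstract}.-
Polarisation is used to give a short proof of Burton's compactness and
orbital stability theorems for planar vortex-pairs with prescribed impulse.
If a maximising sequence had two distant parts, one polarisation would bring
them together and raise the energy by a fixed amount, while changing neither
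the impulse nor the distribution function of the vorticity.
No information about the shape or support of the maximisers is needed.

\bigskip

\noindent
{\sc R\'{e}sum\'{e}}.-
On donne une d\'{e}monstration courte des th\'{e}or\`{e}mes de compacit\'{e}
et de stabilit\'{e} orbitale de Burton pour les paires de tourbillons
d'impulsion prescrite dans le plan.
Une seule polarisation suffit pour montrer qu'une suite maximisante ne peut
pas se scinder en deux parties \'{e}loign\'{e}es.

\bigskip

\section{Introduction.}

In this paper we give a new proof of the two theorems of Burton \cite{B}.
The first says that sequences of vorticities which asymptotically maximise
kinetic energy, for a given distribution function and a given impulse, are
compact up to translation.
The second says that the set of maximisers is orbitally stable.
We obtain both in full, and without the assumptions of compact support made
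in \cite{B}.

\subsection{Formulation.}

Let $\Pi=\{x\in\RR^2\mid x_2>0\}$, $e_1=(1,0)$ and $\overline y=(y_1,-y_2)$.
The Dirichlet Green's function of $\Pi$ is
\begin{equation}
G(x,y)=\frac1{2\pi}\log\frac{|x-\overline y|}{|x-y|}
=\frac1{4\pi}\log\left(1+\frac{4x_2y_2}{|x-y|^2}\right).
\label{green}
\end{equation}
A vorticity $\xi$ on $\Pi$ has stream function, energy and impulse
\[
\sG\xi(x)=\int_\Pi G(x,y)\xi(y)\rd y,\qquad
E(\xi)=\frac12\int_\Pi\xi\,\sG\xi,\qquad
I(\xi)=\int_\Pi x_2\,\xi(x)\rd x .
\]
As in \cite{B} we fix $2<p<\infty$, with conjugate exponent $q$, and for
$\xi\in L^1(\Pi)\cap L^p(\Pi)$ with $I(|\xi|)<\infty$ we put
\[
\|\xi\|_\Xp=|I(\xi)|+\|\xi\|_1+\|\xi\|_p .
\]
We also fix a number $i_0>0$ and a nontrivial non-negative
$\zeta_0\in L^1(\Pi)\cap L^p(\Pi)$.
The problem is to maximise $E$, subject to $I=i_0$, over a convex relaxation
of the set of rearrangements of $\zeta_0$.

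\subsection{Background.}

This variational principle goes back to Arnol$^\prime$d and to Benjamin
\cite{Ben}.
Burton, Nussenzveig Lopes and Lopes Filho \cite{BLL} proved stability when the
impulse is penalised, and Burton \cite{B} did so when it is prescribed.
Wang \cite{W} applied the latter result to concentrated vortex-pairs.
Both \cite{BLL} and \cite{B} use the concentration-compactness alternative of
Lions \cite{Lions}, as do later treatments of related problems with other
constraints, such as \cite{AC,ACJSW}.
For the present problem, the only earlier proof known to us is that of
\cite{B}.

The difficult case there is Dichotomy.
The two separating pieces are Steiner-symmetrised, replaced by maximisers of
two subsidiary problems, and then placed side by side.
For this one must know that the subsidiary maximisers exist and have bounded
support.
That in turn takes a series of estimates, the case of equality in Riesz's
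inequality, Douglas's theory of weak closures and extreme points of sets of
rearrangements, and a first variation condition with a Lagrange multiplier.

\subsection{Methodology.}

We replace all of this by one operation on the sequence itself.
Given two distant concentrations of vorticity, choose a vertical mirror so
that the image of the second lies at a large but fixed distance from the
first, and polarise.
Polarisation only exchanges values between points at the same height, so it
preserves both constraints exactly, however the supports overlap.
The gain in energy is an explicit integral, which stays bounded away from
zero.
The other ingredients are one pointwise estimate for $\sG\xi$ and a
truncation, which handles sequences lying slightly outside the constraint set.

Polarisation and the computation in Lemma \ref{polar} are classical; see
Baernstein and Taylor \cite{BT} and Brock and Solynin \cite{BS}.
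The closest precedent for our use of them is the work of Burchard and Guo
\cite{BG}, who derive compactness up to translation from near-equality in
rearrangement inequalities, by comparing a sequence with its symmetric
decreasing rearrangement.
Translating to obtain a nonzero weak limit is a device of Lieb \cite{Lieb} and
Lions \cite{Lions}, and bounds for $G$ by fractional powers are used in
\cite{AC}.
From \cite{B} we keep the Lipschitz bound for $E$, the upward translation in
Lemma \ref{relax}(i), the final appeal to uniform convexity and the deduction
of stability from compactness.
These steps are written out below, and no result of \cite{B} is assumed.

\section{Preliminaries and Statements of Results.}

We write $D(x,R)=\{y\in\Pi\mid|y-x|<R\}$ and $t_\pm=\max\{\pm t,0\}$.

\subsection{Rearrangements.}

For $0\le\xi\in L^1(\Pi)$ let $\xi^\Delta$ be the decreasing rearrangement of
$\xi$ on $(0,\infty)$, and let
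\[
F_\xi(a)=\int_\Pi(\xi-a)_+=\int_0^\infty(\xi^\Delta-a)_+,\qquad a\ge0 .
\]
The function $F_\xi$ is continuous and decreases from $F_\xi(0)=\|\xi\|_1$ to
the limit $0$.
The set of rearrangements and its relaxations are
\begin{align*}
\sR(\zeta_0)&=\{0\le\xi\in L^1(\Pi)\mid\xi^\Delta=\zeta_0^\Delta\},\\
\sW(\zeta_0)&=\{0\le\xi\in L^1(\Pi)\mid F_\xi\le F_{\zeta_0}\},\\
\sW(\zeta_0,i_0)&=\{\xi\in\sW(\zeta_0)\mid I(\xi)=i_0\}.
\end{align*}
Since $\|\xi\|_p^p=p(p-1)\int_0^\infty a^{p-2}F_\xi(a)\rd a$, the set
$\sW(\zeta_0)$ is bounded in $L^p$ as well as in $L^1$.
Let $M_0$ be the supremum of $E$ on $\sW(\zeta_0,i_0)$ and let $\Sigma_0$ be
the set where it is attained.

\subsection{Results.}

The following are Theorems 1 and 2 of \cite{B}, with the support assumptions
removed.

\begin{theorem}[{\bf Compactness}]
\label{thm1}
Assume $\Sigma_0\subset\sR(\zeta_0)$.
Let $\zeta_n\in L^1(\Pi)\cap L^p(\Pi)$ be non-negative functions with
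\[
\zeta_n^\Delta\to\zeta_0^\Delta\ \mbox{ in $L^1$ and in $L^p$},\qquad
I(\zeta_n)\to i_0,\qquad E(\zeta_n)\to M_0 .
\]
Then there exists $\zeta\in\Sigma_0$ such that, along a subsequence and after
translations in the $x_1$-direction,
\[
\|\zeta_n-\zeta\|_1+\|\zeta_n-\zeta\|_p+I(|\zeta_n-\zeta|)\to0 .
\]
\end{theorem}

\noindent
{\bf Definition.}
Following \cite{B}, we call
$\omega\in L^\infty_{\mathrm{loc}}([0,\infty),L^1(\Pi)\cap L^p(\Pi))$ an
{\em $L^p$-regular solution} if
\begin{equation}
\partial_t\omega+\mathrm{div}(\omega u)=0,\qquad u=\nabla^\perp\sG\omega
\label{euler}
\end{equation}
holds in distributions and $E(\omega(t))$ and $I(\omega(t))$ do not depend on
$t$.
As usual, $\omega(t)$ refers to the representative that is weakly continuous
in time.

\begin{theorem}[{\bf Stability}]
\label{thm2}
Assume $\Sigma_0\subset\sR(\zeta_0)$.
To each $\varepsilon>0$ there corresponds $\delta>0$ such that every
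$L^p$-regular solution with $\omega(0)\ge0$ and
$\mathrm{dist}_\Xp(\omega(0),\Sigma_0)<\delta$ satisfies
$\mathrm{dist}_\Xp(\omega(t),\Sigma_0)<\varepsilon$ for all $t>0$.
\end{theorem}

Both theorems are proved in Section \ref{proofs}, where it also emerges that
$\Sigma_0$ is never empty.

\subsection{An estimate for the stream function.}

\begin{lemma}
\label{stream}
Let $L>0$ and $\sL=\{\xi\ge0\mid\|\xi\|_\Xp\le L\}$.\\
{\rm(i)} The functions $\sG\xi$, $\xi\in\sL$, are uniformly bounded, and $E$
is bounded and Lipschitz on $\sL$ for the norm $\|\cdot\|_1$.\\
{\rm(ii)} Suppose $\xi_n\in\sL$ and $z^n\in\Pi$ satisfy
$\sG\xi_n(z^n)\ge c>0$.
Then $(z_2^n)$ is bounded, and a subsequence of $\xi_n(\cdot+z_1^ne_1)$ has a
nonzero weak limit in $L^p(\Pi)$.
\end{lemma}

\begin{proof}
From $|x-\overline y|\le|x-y|+2y_2$ and $\log(1+t)\le\sqrt t$ we get
\begin{equation}
G(x,y)\le\frac1{2\pi}\log\left(1+\frac{2y_2}{|x-y|}\right)
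\le\left(\frac{y_2}{|x-y|}\right)^{1/2}.
\label{kernel}
\end{equation}
Hence for $\xi\in\sL$, $x\in\Pi$ and $R\ge1$,
\begin{equation}
\sG\xi(x)^2\le I(\xi)\int_\Pi\frac{\xi(y)}{|x-y|}\rd y
\le C\left(R^{-(1-2/p)}+R\int_{D(x,R)}\xi+R^{-1}\right),
\label{pointwise}
\end{equation}
where $C$ depends only on $p$ and $L$.
The first inequality is that of Cauchy--Schwarz.
The three terms on the right come from the regions $|x-y|<1/R$ (by
H\"older's inequality, since $q<2$), $1/R\le|x-y|<R$ and $|x-y|\ge R$.

Taking $R=1$ bounds $\sG\xi$.
The rest of (i) follows from the identity
$E(\xi)-E(\eta)=\frac12\int_\Pi(\xi-\eta)\,\sG(\xi+\eta)$.

For (ii), fix $R$ so large that the first and third terms in
\eqref{pointwise} together contribute at most $c^2/2$.
Then $\int_{D(z^n,R)}\xi_n\ge m:=c^2/(2CR)$, and so
$m(z_2^n-R)\le I(\xi_n)\le L$.
Thus $(z_2^n)$ is bounded, and each $\xi_n(\cdot+z_1^ne_1)$ has integral at
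least $m$ over the fixed rectangle $(-R,R)\times(0,2R+L/m)$.
A subsequence converges weakly in $L^p$, and its limit has the same property.
\end{proof}

\section{Truncation and polarisation.}

Call a sequence $(\xi_n)$ of non-negative functions {\em admissible} if it is
bounded in $\|\cdot\|_\Xp$, if $I(\xi_n)\to i_0$, and if there are positive
numbers $\delta_n\to0$ with
\[
F_{\xi_n}(a)\le F_{\zeta_0}(a)+\delta_n\qquad\forall a\ge0 .
\]
Since $|F_\xi-F_{\zeta_0}|\le\|\xi^\Delta-\zeta_0^\Delta\|_1$, the sequence in
Theorem \ref{thm1} is admissible, once finitely many terms are discarded.

\begin{lemma}
\label{relax}
We have $0<M_0<\infty$. Moreover:\\
{\rm(i)} if $\xi\in\sW(\zeta_0)$ and $I(\xi)\le i_0$, then $E(\xi)\le M_0$,
with equality only if $\xi\in\Sigma_0$;\\
{\rm(ii)} every admissible sequence satisfies $\limsup E(\xi_n)\le M_0$.
\end{lemma}

\begin{proof}
Lemma \ref{stream}(i) gives $M_0<\infty$.
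Suppose $\xi\in\sW(\zeta_0)$ and $0<I(\xi)<i_0$; a small multiple of
$\zeta_01_{D(0,R)}$, with $R$ large, is an example.
Translating $\xi$ upwards by $(i_0-I(\xi))/\|\xi\|_1$ and extending by zero
yields an element of $\sW(\zeta_0,i_0)$, whose energy is strictly greater by
\eqref{green}.
Thus $0<E(\xi)<M_0$, which proves both $M_0>0$ and (i).

For (ii), choose $b_n\ge0$ with $F_{\xi_n}(b_n)=\min\{\delta_n,\|\xi_n\|_1\}$
and let $\eta_n=\min\{\xi_n,b_n\}$.
Then
\[
\|\xi_n-\eta_n\|_1\le\delta_n,\qquad
F_{\eta_n}=(F_{\xi_n}-\delta_n)_+\le F_{\zeta_0}.
\]
Put $\theta_n=i_0/\max\{i_0,I(\xi_n)\}$, so that $\theta_n\le1$ and
$\theta_n\to1$.
By (i) we have $E(\theta_n\eta_n)\le M_0$.
As $\|\xi_n-\theta_n\eta_n\|_1\to0$, the conclusion follows from Lemma
\ref{stream}(i).
\end{proof}

Let $\sigma$ be the reflection in a vertical line and let $H$ be the part of
$\Pi$ on one side of that line.
The {\em polarisation} of $\xi\ge0$ is
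\[
\xi^H=\begin{cases}
\max\{\xi,\xi\circ\sigma\}&\mbox{on }H,\\
\min\{\xi,\xi\circ\sigma\}&\mbox{on }\Pi\setminus H.
\end{cases}
\]
At each pair of points $x$, $\sigma x$ the values of $\xi$ are either kept or
exchanged.
These points have the same height, so $\xi^H$ is a rearrangement of $\xi$ with
$I(\xi^H)=I(\xi)$.
In particular, an admissible sequence remains admissible when its terms are
polarised in arbitrary vertical lines.

\begin{lemma}
\label{polar}
Let $\xi\ge0$ with $\|\xi\|_\Xp<\infty$, let $d=\xi-\xi\circ\sigma$ and let
$K(x,y)=G(x,y)-G(x,\sigma y)$.
Then $K\ge0$ on $H\times H$ and
\[
E(\xi^H)-E(\xi)=\int_H\int_HK(x,y)\,d_+(x)\,d_-(y)\rd x\rd y .
\]
\end{lemma}

\begin{proof}
For $x,y\in H$ we have $|x-y|\le|x-\sigma y|$, so $K\ge0$ by \eqref{green}.
Write $\xi=s+d/2$, where $s=(\xi+\xi\circ\sigma)/2$ is even under $\sigma$ and
$d$ is odd.
Because $G(\sigma x,\sigma y)=G(x,y)$, the kernel $K$ is symmetric,
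$\int_\Pi s\,\sG d=0$, and
\[
E(\xi)=E(s)+\frac14\int_H\int_HK(x,y)\,d(x)\,d(y)\rd x\rd y .
\]
All the integrals converge absolutely by Lemma \ref{stream}(i).
Polarisation leaves $s$ unchanged and replaces $d$ by $|d|$ on $H$.
Now subtract, using
\[
|d(x)|\,|d(y)|-d(x)d(y)=2d_+(x)d_-(y)+2d_-(x)d_+(y).\qedhere
\]
\end{proof}

\section{Proofs of the Theorems.}
\label{proofs}

\subsection{Proof of Theorem \ref{thm1}}

Until the last step we use only that $(\zeta_n)$ is admissible and that
$E(\zeta_n)\to M_0$.

\bigskip

\noindent
{\bf Finding a nonzero limit.}\\
Since $2E(\zeta_n)\le\|\zeta_n\|_1\sup\sG\zeta_n$ and $M_0>0$, we have
$\liminf_n\sup\sG\zeta_n>0$.
By Lemma \ref{stream}(ii) we may pass to a subsequence and translate in the
$x_1$-direction so that
\[
\zeta_n\to\zeta\ne0\quad\mbox{weakly in }L^p(\Pi).
\]
On the closed convex cone of non-negative functions in $L^p$, the functionals
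$I$ and $\xi\mapsto F_\xi(a)$, $a\ge0$, are convex, and they are lower
semicontinuous by Fatou's lemma.
They are therefore weakly lower semicontinuous, whence
\begin{equation}
\zeta\in\sW(\zeta_0),\qquad I(\zeta)\le i_0 .
\label{limit}
\end{equation}

\bigskip

\noindent
{\bf Excluding a second concentration.}\\
We claim that
\begin{equation}
\tau(R):=\limsup_{n\to\infty}\ \sup_{|x|\ge R}\sG\zeta_n(x)\to0
\quad\mbox{as }R\to\infty .
\label{tail}
\end{equation}
Otherwise there are $c>0$ and, along a subsequence, points $z^n$ with
$|z^n|\to\infty$ and $\sG\zeta_n(z^n)\ge c$.
By Lemma \ref{stream}(ii) we have $|z_1^n|\to\infty$, and we may suppose
$\zeta_n(\cdot+z_1^ne_1)\to\eta\ne0$ weakly in $L^p$.
Like $\zeta$, the function $\eta$ is non-negative and integrable.

Choose a compact rectangle $A\subset\Pi$ over which both $\zeta$ and $\eta$
have positive integral, and let $B=\{(b-x_1,x_2)\mid x\in A\}$.
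Since $\int_B(\zeta+\eta)\to0$ as $b\to\infty$, we can fix $b$ such that
\[
\alpha:=\int_A\zeta-\int_B\eta>0,\qquad
\beta:=\int_A\eta-\int_B\zeta>0 .
\]
Let $\sigma_nx=(z_1^n+b-x_1,x_2)$ and $d_n=\zeta_n-\zeta_n\circ\sigma_n$.
The weak limit of $d_n$ is $\zeta(x)-\eta(b-x_1,x_2)$, so
\[
\int_A(d_n)_+\ge\int_Ad_n\to\alpha,\qquad
\int_B(d_n)_-\ge-\int_Bd_n\to\beta .
\]
The line of reflection $x_1=(z_1^n+b)/2$ recedes to infinity, so for large
$n$ the set $A\cup B$ lies on one side of it, which we call $H_n$.
On $A\times B$, formula \eqref{green} shows that $G(x,y)\ge2\kappa$ for some
$\kappa>0$ and that $G(x,\sigma_ny)\to0$ uniformly.
Restricting the integral in Lemma \ref{polar} to $A\times B$ therefore gives,
for large $n$,
\[
E(\zeta_n^{H_n})\ge E(\zeta_n)+\kappa\int_A(d_n)_+\int_B(d_n)_- .
\]
Hence $\liminf E(\zeta_n^{H_n})\ge M_0+\kappa\alpha\beta$.
But $(\zeta_n^{H_n})$ is admissible, so this contradicts Lemma
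\ref{relax}(ii) and proves \eqref{tail}.

\bigskip

\noindent
{\bf Identifying the limit as a maximiser.}\\
The first inequality of \eqref{kernel}, with $x$ and $y$ exchanged, shows that
$G(x,\cdot)\in L^3(\Pi)$ for each $x\in\Pi$.
The sequence $(\zeta_n)$ is bounded in $L^{3/2}$ by interpolation, so it
converges weakly to $\zeta$ in that space also.
Thus $\sG\zeta_n\to\sG\zeta$ pointwise.
By Lemma \ref{stream}(i) and bounded convergence, $\sG\zeta_n\to\sG\zeta$
strongly in $L^q(D(0,R))$ for every $R$.
Splitting the energy integral at $|x|=R$, we obtain
\[
2M_0=\lim_{n\to\infty}\int_\Pi\zeta_n\,\sG\zeta_n
\le\int_{D(0,R)}\zeta\,\sG\zeta+\|\zeta_0\|_1\,\tau(R).
\]
Letting $R\to\infty$ gives $E(\zeta)\ge M_0$.
By \eqref{limit} and Lemma \ref{relax}(i), $\zeta\in\Sigma_0$.

\bigskip

\noindent
{\bf Obtaining strong convergence.}\\
The hypothesis on $\Sigma_0$ now gives $\zeta\in\sR(\zeta_0)$.
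Consequently
\[
\|\zeta_n\|_p\to\|\zeta\|_p,\qquad\|\zeta_n\|_1\to\|\zeta\|_1,\qquad
I(\zeta_n)\to I(\zeta).
\]
By uniform convexity $\zeta_n\to\zeta$ strongly in $L^p$, and along a further
subsequence almost everywhere.
With $w=1+x_2$ we then have
\[
\int_\Pi w\,|\zeta_n-\zeta|
=\int_\Pi w\,(\zeta_n-\zeta)+2\int_\Pi w\,(\zeta-\zeta_n)_+\to0,
\]
since the last integrand is dominated by $w\zeta\in L^1(\Pi)$.
\qed

\bigskip

\noindent
{\bf Remark.}
A maximising sequence in $\sW(\zeta_0,i_0)$ is admissible, so the first three
steps show that $\Sigma_0\ne\emptyset$ for every $\zeta_0$ and $i_0$.

\subsection{Proof of Theorem \ref{thm2}}

As in \cite{B}, we need two standard facts.
The first is that
$\|\xi^\Delta-\eta^\Delta\|_r\le\|\xi-\eta\|_r$ for non-negative
$\xi,\eta\in L^r$ and $1\le r<\infty$; see \cite[Theorem 3.5]{LL}.

The second is that, for an $L^p$-regular solution with $\omega(0)\ge0$, every
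$\omega(t)$ is a non-negative rearrangement of $\omega(0)$.
This is a case of the following result of DiPerna and Lions
\cite[Sections II and III]{DL}.
If $u$ is a bounded divergence-free field on $(0,T)\times\RR^2$ belonging to
$L^1(0,T;W^{1,q}_{\mathrm{loc}})$, then each distributional solution
$\omega\in L^\infty(0,T;L^p(\RR^2))$ of
$\partial_t\omega+\mathrm{div}(\omega u)=0$ is obtained by transporting
$\omega(0)$ along a measure-preserving flow.
To apply this to \eqref{euler}, extend $\omega$ by zero and extend $u$ by
making $u_1$ even and $u_2$ odd in $x_2$.
Then $u$ is a Biot--Savart field with vorticity in $L^1\cap L^p(\RR^2)$.
So, uniformly for $t<T$, it is bounded and, by the Calder\'on--Zygmund
inequality, has gradient in $L^p\subset L^q_{\mathrm{loc}}$.
Hardy's inequality gives $u_2/x_2\in L^p$, and $\omega\in L^q$, so
$\omega u_2/x_2$ is integrable over $(0,T)\times\Pi$.
Cutting off test functions near $x_2=0$ therefore produces an error that tends
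to zero, and the transport equation holds in the whole plane, as required.

Now suppose that the theorem is false for some $\varepsilon>0$.
Then there are $L^p$-regular solutions $\omega_n$ with $\omega_n(0)\ge0$,
times $t_n>0$ and elements $\xi_n\in\Sigma_0$ such that
\[
\|\omega_n(0)-\xi_n\|_\Xp\to0,\qquad
\mathrm{dist}_\Xp(\omega_n(t_n),\Sigma_0)\ge\varepsilon .
\]
Put $\zeta_n=\omega_n(t_n)$.
Since $\xi_n^\Delta=\zeta_0^\Delta$, the two facts above give $\zeta_n\ge0$
and
\[
\|\zeta_n^\Delta-\zeta_0^\Delta\|_r\le\|\omega_n(0)-\xi_n\|_r\to0,
\qquad r=1,p .
\]
Also $I(\zeta_n)=I(\omega_n(0))\to i_0$, and
$E(\zeta_n)=E(\omega_n(0))\to M_0$ by Lemma \ref{stream}(i).
Thus Theorem \ref{thm1} applies.
Both $\Sigma_0$ and $\|\cdot\|_\Xp$ are invariant under $x_1$-translation, so
$\mathrm{dist}_\Xp(\zeta_n,\Sigma_0)\to0$ along a subsequence, which is a
contradiction.
\qed

\bigskip

\noindent
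{\bf Examples.}

The inclusion $\Sigma_0\subset\sR(\zeta_0)$ is a hypothesis of both theorems,
here as in \cite{B}.
A separate result \cite[Lemma 10]{B}, which we neither use nor reprove,
verifies it whenever $\zeta_0$ has compact support and $i_0$ is large enough.

\end{document}
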